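\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\D{\mathrm{D}}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathbf{R}\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\HH{\mathrm{HH}}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\pr{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\def\La{\Lambda}
\def\bLa{\mathbf{\Lambda}}
\def\bM{\mathbf{M}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
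\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\ot{\otimes}
\def\wh{\widehat}
\def\wt{\widetilde}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}
\title{Stable equivalences and flopping curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flops of smooth complex threefolds through the stable module categories of their contraction algebras. Hua and Keller showed that the singularity underlying a flopping contraction is determined by the derived equivalence class of the contraction algebra together with the class of its potential. Jasso, Keller and Muro then removed the potential. We prove that the singularity is already determined by the contraction algebra up to stable equivalence of Morita type. There is no restriction on the Dynkin type or on the number of curves. The proof transports a periodic $A_\infty$-structure and a semisimple deformation along the stable equivalence. It then recovers the Tyurina algebra by means of a rigidity theorem for a lattice built from the Gopakumar--Vafa invariants.
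\end{abstract}

\maketitle

\section{Introduction}

Flops are the elementary steps between minimal models of a threefold, and one would like to classify them using as little data as possible. Let $f:Y\to\Spec R$ be a flopping contraction, where $Y$ is a smooth complex threefold and $R$ is complete local. The noncommutative deformations of its exceptional curves $C_1,\ldots,C_t$ are represented by a finite dimensional symmetric algebra $\La$, the \emph{contraction algebra} of Donovan and Wemyss \cite{DW,Wem}. The ring $R$ has been recovered
\begin{enumerate}
\item from the derived equivalence class of the pair $(\La,[w])$, where $[w]\in\HH_0(\La)$ is the class of the potential, by Hua and Keller \cite[Theorem B]{HK};
\item from the derived equivalence class of $\La$ alone, by Jasso, Keller and Muro \cite{JM,JKM}.
\end{enumerate}
The second statement is the Donovan--Wemyss conjecture in the form given by August \cite{Aug}. For $t=1$, another proof appears in \cite{KLW}, and Brown and Wemyss \cite{BW} have classified the algebras which occur.

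Here we go below the derived category. Following Brou\'e \cite{Br94}, two algebras $\La$ and $\La'$ are \emph{stably equivalent of Morita type} if there are bimodules ${}_\La M_{\La'}$ and ${}_{\La'}M'_\La$, projective on both sides, such that
\[
M\ot_{\La'}M'\cong\La\oplus(\text{projective}),\qquad
M'\ot_{\La}M\cong\La'\oplus(\text{projective})
\]
as bimodules. For symmetric algebras, $M$ then gives an equivalence between the stable categories $\D^b(\La)/\mathrm{per}(\La)$ and $\D^b(\La')/\mathrm{per}(\La')$. Derived equivalent symmetric algebras are stably equivalent of Morita type \cite{Ric}. However, the stable category discards the projective modules and with them all tilting complexes. It is not even clear beforehand that it remembers the number $t$. Our main result says that it remembers $R$.

\begin{maintheorem}\label{thmA}(Theorem \ref{main})
Let $Y\to\Spec R$ and $Y'\to\Spec R'$ be flopping contractions of smooth threefolds with complete local bases, and let $\La$ and $\La'$ be their contraction algebras. The following are equivalent:
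\begin{enumerate}
\item $R$ and $R'$ are isomorphic;
\item $\La$ and $\La'$ are derived equivalent;
\item $\La$ and $\La'$ are stably equivalent of Morita type.
\end{enumerate}
In this case the two contractions have the same number of exceptional curves. If this number is one, then $\La\cong\La'$.
\end{maintheorem}

The new implication is $(3)\Rightarrow(1)$, and it contains both results recalled above. We do not assert that a given stable equivalence is induced by a derived one. We also leave open the case of equivalences of stable categories which are not given by bimodules.

The proofs in \cite{HK,JKM} begin with August's description of the tilting complexes over $\La$, which is of no help for a stable equivalence. We use a lattice in its place. A general deformation of $Y$ splits the exceptional fibre into $\delta$ disjoint rigid curves, whose classes define a map $\ZZ^\delta\to\ZZ^t$. We call its kernel $L$, with the Euclidean form, the \emph{Gopakumar--Vafa lattice}.

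\begin{maintheorem}\label{thmB}(Theorem \ref{rigid} and Proposition \ref{cusp})
Let $\varphi:L\to L'$ be an isometry between the Gopakumar--Vafa lattices of two flopping contractions. Then $\varphi$ extends to an isometry $\ZZ^\delta\to\ZZ^{\delta'}$, or else $R$ and $R'$ are both isomorphic to one and the same singularity
\[
z^2+xyv+x^{\nu_1}+y^{\nu_2}+v^{\nu_3}=0 .
\]
\end{maintheorem}

Let us explain how this leads to Theorem \ref{thmA}. The general deformation of $Y$ gives a $2$-periodic $A_\infty$-algebra $E$ over $\CC[[s]]$ whose zeroth cohomology $B$ is a generically semisimple deformation of $\La$. We transport $E$ along the stable equivalence, using Keller's triangular method \cite{Kel}. We then show that $\HH^0(E)$ is the fibre product of two rings. One of them is a stable invariant, and the other is the centre of $B$. As in Brou\'e's theory of blocks of finite groups \cite{Br90,Br94}, the stable equivalence gives an isometry $L\to L'$, and an extension of this isometry identifies the centres. Thus $\HH^0(E)$ is preserved. By \cite{HK,JKM}, a canonical quotient of this ring is the Tyurina algebra, which determines $R$.

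Section \ref{sec:pre} collects the results we use. Theorem \ref{thmB} is proved in Section \ref{sec:lattice}. Section \ref{sec:HH} treats periodic $A_\infty$-algebras, and Section \ref{sec:sing} contains the proof of Theorem \ref{thmA}. We need a recent theorem of Karmazyn--Pan \cite{KP} and Bi \cite{Bi} on semisimple deformations, for which the appendix gives a short proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}
Algebras and functors are $\CC$-linear, and $D$ is the $\CC$-linear dual. Modules over ordinary algebras are finitely generated right modules unless we say otherwise. The letter $u$ denotes a variable of degree $2$. Objects attached to a second contraction carry a prime.

Put $V=\CC[[s]]$ and $K=\CC((s))$. We allow ourselves to replace $V$ by a finite extension $\CC[[s^{1/N}]]$ without changing notation. An \emph{order} is a $V$-algebra $B$ which is free of finite rank over $V$. It is \emph{symmetric} if $B\cong\Hom_V(B,V)$ as bimodules. We write $Z(B)$ for the centre, and $Z^{\pr}(B)\subset Z(B)$ for the ideal of bimodule endomorphisms of $B$ which factor through a projective bimodule. Tate cohomology is indicated by a hat. Over a finite dimensional symmetric algebra it agrees with ordinary cohomology in positive degrees.

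\subsection{Contraction algebras}
By a \emph{flopping contraction} we mean a projective crepant resolution $f:Y\to\Spec R$ of an isolated cDV singularity $R=\CC[[x,y,z,v]]/(g)$. Let $\cO\oplus\cN_1\oplus\cdots\oplus\cN_t$ be the tilting bundle of \cite{VdB}. The dual of $\cN_k$ is globally generated and has degree $\delta_{kl}$ on $C_l$. Put $N=\bigoplus_k H^0(\cN_k)$.

The contraction algebra is $\La=\underline{\End}_R(N)$, with primitive idempotents $e_1,\ldots,e_t$. It is basic, connected and symmetric. It is semisimple only if $\La=\CC$, and then $R$ is the ordinary double point. The module $N$ is a cluster tilting object of the $2$-periodic category $\D_{sg}(R)$, and in particular a classical generator. Its dg endomorphism algebra $\bLa$ has cohomology $\La[u^{\pm1}]$. See \cite{DW,Wem,JKM} for these facts.

\begin{theorem}(\cite[Theorem 5.9]{HK}, \cite{MY,GP})\label{HKthm}
The zeroth Hochschild cohomology of $\bLa$ over $\CC$ is isomorphic, as an algebra, to the Tyurina algebra $R/(g_x,g_y,g_z,g_v)$. This algebra determines $R$ among isolated three-dimensional hypersurface singularities.
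\end{theorem}

For any minimal $A_\infty$-structure on the graded algebra $\La[u^{\pm1}]$, the restriction of $u\,m_4$ to $\La^{\ot4}$ is a Hochschild cocycle. Denote its class by $\xi\in\HH^4(\La)$.

\begin{theorem}(\cite{JM}, \cite[Section 3]{JKM})\label{JKMthm}
For a minimal model of $\bLa$, the class $\xi$ is invertible in $\wh{\HH}{}^*(\La)$. Conversely, every minimal $A_\infty$-structure on $\La[u^{\pm1}]$ with invertible $\xi$ is quasi-isomorphic to $\bLa$ over $\CC$.
\end{theorem}

\subsection{Restricted roots}\label{ss:roots}
We follow \cite{Pin,KM} and \cite[Section 2]{NW}. Choose the coordinate $v$ generally. Then $R/(v)$ is a Du Val singularity whose Milnor number is minimal among hyperplane sections. Let $\Phi$, $\fh$ and $W$ be its root system, Cartan algebra and Weyl group. Roots have square length $2$.

The versal deformation of $R/(v)$ has base $\fh/W$. The singularities of the fibre over $\lambda\in\fh$ are given by the irreducible components of $\{\alpha\in\Phi:\alpha(\lambda)=0\}$. Near the singularity given by a component $\{\pm\alpha\}$, the family has the equation
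\begin{equation}\label{A1}
z^2+x_1x_2=\alpha^2 .
\end{equation}
The surface $\{v=0\}\subset Y$ is obtained from the minimal resolution by contracting the curves in a set $J$ of simple roots. Let $\Phi_J$ and $W_J$ be the corresponding root system and Weyl group. Then $f$ is the pullback of a simultaneous partial resolution over the affine space $\fh/W_J$ along an arc
\[
\gamma:\Spec\CC[[v]]\to\fh/W_J,\qquad\gamma(0)=0 .
\]
This simultaneous partial resolution also has the equation \eqref{A1} at the point given by a component $\{\pm\alpha\}$ of $\Phi_J$. We fix a lift $\wt\gamma$ of $\gamma$ to $\fh$, defined over some $\CC[[v^{1/N}]]$, and write $\ord\alpha$ for the order in $v$ of $\alpha(\wt\gamma)$.

The nonzero orthogonal projections of roots to $\Phi_J^\perp$ are the \emph{restricted roots}. They form a set $\Delta$. The images of the $t$ simple roots outside $J$ are called simple, and they identify $\ZZ\Delta$ with $\ZZ^t$. Since $\Phi$ is simply laced, Kostant's results \cite{Kos} give the following.
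\begin{enumerate}
\item[(R1)] The roots over a given $a\in\Delta$ form a single $W_J$-orbit. If $a,b,a+b\in\Delta$, then the sum of some root over $a$ and some root over $b$ is a root.
\item[(R2)] Let $a,b\in\Delta$. If $(a,b)<0$ and $b\neq-a$, then $a+b\in\Delta$. If $(a,b)=0$, then $a+b\in\Delta$ if and only if $a-b\in\Delta$.
\end{enumerate}
We note two consequences.
\begin{enumerate}
\item[(R3)] A positive restricted root which is not simple is the sum of a simple one and a positive one.
\item[(R4)] $\Delta$ is not the union of two nonempty orthogonal subsets.
\end{enumerate}
Indeed, a positive restricted root has positive product with some simple one, so (R3) follows from (R2). A decomposition as in (R4) would split the basis of simple restricted roots into two nonempty parts, and the image of the highest root would lie in the span of neither.

For $a\in\Delta$, let $P_a\in\CC[\fh]^{W_J}$ be the product of the roots over $a$. The \emph{Gopakumar--Vafa invariants} \cite{BKL,NW} are the positive integers
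\begin{equation}\label{GV}
n_a=n_{-a}=\ord_v P_a(\gamma)=\sum_{\alpha\mapsto a}\ord\alpha .
\end{equation}
We put $\delta=\sum_{a>0}n_a$.

\subsection{Semisimple deformations}
A \emph{split deformation} of $\La$ is an order $B$ with $B/sB=\La$ such that $B_K=B\ot_VK$ is a product of matrix algebras over $K$. After lifting the idempotents $e_k$ to $B$, each $B_K$-module has a dimension vector in $\ZZ^t$.

\begin{theorem}(\cite{HT,Kaw}, \cite{KP}, \cite[Theorems 1.2 and 1.3]{Bi})\label{ssdef}
Let $\La$ be a contraction algebra.
\begin{enumerate}
\item[(a)] The equation $g$ and the matrix factorization defining $N$ lift to $V[[x,y,z,v]]$ in such a way that the endomorphism algebra of the lift, in the homotopy category of matrix factorizations, is a split deformation of $\La$.
\item[(b)] Every split deformation $B$ of $\La$ is symmetric. The dimension vectors of the simple $B_K$-modules are the positive restricted roots, and $a$ occurs $n_a$ times.
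\end{enumerate}
\end{theorem}

A proof is given in the appendix.

\subsection{Stable equivalences of Morita type}
The next lemma is standard.

\begin{lemma}\label{stable}
Let $M$ induce a stable equivalence of Morita type between connected symmetric algebras $\La$ and $\La'$ which are not simple.
\begin{enumerate}
\item[(a)] The bimodule maps $\La\to\End_{\La'}(M)$ and $\La'\to\End_\La(M)$ are split injections with projective cokernels.
\item[(b)] The two actions on $M$ give isomorphisms of graded algebras
\[
\wh{\HH}{}^*(\La)\iso\wh{\Ext}{}^*_{\La^{op}\ot\La'}(M,M)\xleftarrow{\sim}\wh{\HH}{}^*(\La').
\]
\item[(c)] Let $B$ and $B'$ be orders lifting $\La$ and $\La'$, and let $M_V$ be a $V$-free $B$-$B'$-bimodule lifting $M$. Then $M_V$ and its duals over $V$, $B$ and $B'$ are projective on both sides, and (a) holds for $M_V$. If $B_K$ is semisimple, then so is $B'_K$.
\end{enumerate}
\end{lemma}

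\begin{proof}
Consider bimodules which are projective as left $\La$-modules. The functor $?\ot_\La M$ and its right adjoint $\Hom_{\La'}(M,?)\cong\,?\ot_{\La'}DM$ preserve these, and they preserve projective bimodules. The first functor is an equivalence between the stable categories of such bimodules, with inverse $?\ot_{\La'}M'$. This gives the first half of (b) and shows that the unit $\La\to\End_{\La'}(M)$ is a stable isomorphism. The first half of (a) follows because the bimodule $\La$ is indecomposable and not projective. The other halves are symmetric.

A $V$-free module over an order is projective if its reduction is. A map of finite free $V$-modules which is injective modulo $s$ is injective with free cokernel. This proves the first assertion of (c). Finally, if $B_K$ is semisimple, then $\End_{B_K}(M_K)$ is a summand of the projective $B'_K$-bimodule $\End_K(M_K)$. So $B'_K$ is a projective bimodule over itself.
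\end{proof}

\section{Gopakumar--Vafa lattices}\label{sec:lattice}

\subsection{Lower bounds}
The rigidity of the lattice rests on the following inequalities.

\begin{lemma}\label{bounds}
Let $a\in\Delta$.
\begin{enumerate}
\item[(N1)] If $2a\in\Delta$, then $n_a\geq4$.
\item[(N2)] If $b,b+a,\ldots,b+ka$ all lie in $\Delta$, where $k\in\{2,3\}$, then $n_a\geq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $n_a$ is at least the multiplicity of $P_a$ at the origin of $\fh/W_J$. As $P_a$ is weighted homogeneous, this is at least its multiplicity at any other point. So it suffices to find one point of high multiplicity.

(N1) By (R1), there are $W_J$-conjugate roots $\alpha,\alpha'$ over $a$ with $(\alpha,\alpha')=-1$. Distinct conjugates do not lie in a common closed chamber of $W_J$. Hence some $\beta\in\Phi_J$ satisfies $(\alpha,\beta)=-1$ and $(\alpha',\beta)=1$. Replacing $\alpha'$ by its conjugate $\alpha'-\beta$ raises $(\alpha,\alpha')$ by one. After three steps we obtain
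\[
\alpha'=\alpha+\beta_1+\beta_2+\beta_3,\qquad\beta_i\in\Phi_J,\quad(\alpha,\beta_i)=-1 .
\]
The equality $(\alpha',\alpha')=2$ gives $\sum_{i<j}(\beta_i,\beta_j)=0$. The inequality $(\alpha',\beta_i)\leq1$ gives $\sum_{j\neq i}(\beta_i,\beta_j)\leq0$ for each $i$. So the $\beta_i$ are orthogonal, and the roots in the span of $\alpha,\beta_1,\beta_2,\beta_3$ form a system of type $D_4$ with this basis.

At a general point of their common kernel, the stabilizer in $W_J$ is generated by the reflections in the $\beta_i$. The functions $\beta_i^2$ and $\rho=\alpha+\alpha'$ are therefore part of a local coordinate system on $\fh/W_J$. Up to a unit, $P_a$ is $\prod(\rho\pm\beta_1\pm\beta_2\pm\beta_3)$. This has weighted degree $8$ in coordinates of weight at most $2$, so its multiplicity is at least $4$.

(N2) By (N1), we may assume that $2a\notin\Delta$. Suppose that $\beta,\beta'$ are roots over $a$, and that $(\alpha,\beta)=1$ and $(\alpha,\beta')=-1$ for some root $\alpha\notin\Phi_J$. We claim that $(\beta,\beta')=0$. The value $-1$ is excluded since $2a\notin\Delta$. If the value were $1$, then $\beta-\beta'\in\Phi_J$ would have product $2$ with $\alpha$, and so would equal $\alpha$. This proves the claim.

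By (R1), there are roots $\alpha_i$ over $b+ia$ such that each $\beta_i=\alpha_i-\alpha_{i-1}$ is a root. The claim for $\alpha_i$ gives $(\beta_i,\beta_{i+1})=0$. If $k=3$, it follows that $(\alpha_2,\beta_1)=1$, and the claim for $\alpha_2$ gives $(\beta_1,\beta_3)=0$. The span of at most three orthogonal roots contains no roots other than these and their negatives. So a general point of the common kernel of the $\beta_i$ has trivial stabilizer in $W_J$, and $P_a$ has multiplicity $k$ at its image.
\end{proof}

\subsection{Rigidity}
Let $\chi_1,\ldots,\chi_\delta$ be the standard orthonormal basis of $\ZZ^\delta$. Let $d:\ZZ^\delta\to\ZZ^t$ send exactly $n_a$ basis vectors to $a$, for each positive $a\in\Delta$. The \emph{Gopakumar--Vafa lattice} is $L=\ker d$. An isometry $\ZZ^\delta\to\ZZ^{\delta'}$ is the same as a bijection of bases with signs.

\begin{definition}\label{def:exc}
A flopping contraction is \emph{exceptional} if one of the following holds, with $a,b,c$ linearly independent:
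\begin{enumerate}
\item[(Q1)] $\Delta=\pm\{a,\,2a\}$ and $n_a=4$;
\item[(Q2)] $\Delta=\pm\{a,\,b,\,a+b,\,a-b\}$ and $n_a=n_b=2$;
\item[(Q3)] $\Delta=\pm\{a,\,b,\,c,\,a+b+c,\,a+b,\,a+c,\,b+c\}$ and $n_a=n_b=n_c=n_{a+b+c}=1$.
\end{enumerate}
A restricted root is then called \emph{even} or \emph{odd} according to the sum of its coefficients. There are $t$ even ones up to sign, and we denote their invariants by $k_1,\ldots,k_t$.
\end{definition}

\begin{theorem}\label{rigid}
Let $\varphi:L\to L'$ be an isometry which does not extend to an isometry $\ZZ^\delta\to\ZZ^{\delta'}$. Then both contractions are exceptional, with the same $t$ and the same $k_1,\ldots,k_t$ up to order.
\end{theorem}

\begin{proof}
If $L=0$, then $\delta=\delta'=1$ by (R4). So we assume $L\neq0$. In this proof, `root' means restricted root and `norm' means square length.

\medskip\noindent\emph{Step 1: triples.}
Call a root $a$ \emph{thin} if $n_a=1$, and \emph{thick} otherwise. Let $\Sigma_a$ be the set of the $n_a$ vectors $\pm\chi_i$ which $d$ sends to $a$, and let $[a]\in\QQ^\delta$ be their average.

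A \emph{triple} is a multiset $T=\{a,b,c\}$ of roots with sum zero. It is determined by any two of its entries, and no two entries are opposite. Put $[T]=[a]+[b]+[c]$. For any root $a$, let $T(a)$ be the multiplicity of $a$ in $T$ minus that of $-a$. Then
\begin{equation}\label{product}
([T],[U])=\sum_{a>0}\frac{T(a)U(a)}{n_a}.
\end{equation}
By (N1), we have $|T(a)|\leq n_a/2$ for thick $a$, and $|T(a)|\leq 1$ for thin $a$. Say that $T$ and $U$ \emph{meet} at $\pm a$ if $T(a)U(a)\neq0$. We need three observations.

(T1) \emph{If $T\neq\pm U$ meet at two different pairs $\pm a$ and $\pm b$, then $T(a)U(a)$ and $T(b)U(b)$ have opposite signs, and $a,b$ are thick.} Indeed, we may assume that $a,b\in T$ and $a\in U$. Then $b\notin U$, so $-b\in U$. Hence $a+b$ and $a-b$ are roots, and (N2) applies. In particular, $T$ and $U$ meet at no more than two pairs.

(T2) \emph{Distinct triples $T,U$ contain a common thin root if and only if $([T],[U])=1$.} For $U\neq -T$, this follows from (T1), because a thick root contributes at most $1/2$ to \eqref{product}. For $U=-T$, both conditions fail.

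(T3) \emph{Let $S$ be a nonempty set of roots, and let $\bar S$ consist of $S$ and the entries of all triples containing an element of $S$. If $\bar S$ lies in the span of $S$, then $\Delta=\pm\bar S$.} Indeed, any other root is orthogonal to $S$ by (R2), and (R4) applies.

\medskip\noindent\emph{Step 2: thick roots.}
The vectors of norm $2$ in $L$ are the differences of two elements of some $\Sigma_a$. They form a root system with one component $A_{n_a-1}$ for each thick pair $\pm a$. Every automorphism of $A_{n-1}$ is a permutation up to sign. So there are a bijection $a\mapsto a'$ between the thick roots and bijections $\Sigma_a\to\Sigma_{a'}$, $x\mapsto x'$, all commuting with $-1$, such that $\varphi(x_1-x_2)=x_1'-x_2'$ for $x_1,x_2\in\Sigma_a$. When $n_a=2$, we are free to replace $a'$ by $-a'$.

A vector $y\in L$ of norm $3$ lies over a triple $T$, and every triple arises in this way by (N1). The component of $y$ orthogonal to all norm $2$ vectors of $L$ is $[T]$. Hence there is a bijection $T\mapsto T'$ between triples with $\varphi[T]=[T']$.

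For thick $a$, the integer $(\varphi y,x')-(y,x)$ does not depend on $x\in\Sigma_a$. Summing over $x$ gives $T'(a')\equiv T(a)\pmod{n_a}$. Both numbers have absolute value at most $n_a/2$. So they vanish simultaneously, and otherwise
\[
T'(a')=\sigma(T,a)\,T(a)
\]
for a sign $\sigma(T,a)$, which can be $-1$ only if $n_a=2|T(a)|$.

Suppose that $a$ lies in triples $T,U$ with $\sigma(T,a)=1$ and $\sigma(U,a)=-1$. By (T1), neither $T,U$ nor $T',U'$ meet at a thin root. Since $\varphi$ preserves \eqref{product}, the triples $T$ and $U$ must meet at a second thick pair $\pm b$, with $\sigma(T,b)\neq\sigma(U,b)$. Thus
\[
T=\{a,b,-a-b\},\qquad U=\{a,-b,b-a\}.
\]
If $U(a)=2$, then $b=2a$ and $|T(b)|=|U(b)|=1$, so $n_b=2$. This contradicts (N2) for the string $-3a,-a,a,3a$. Hence $n_a=2$.

Let $X$ be a third triple containing $a$. Its sign at $a$ differs from that of $T$ or from that of $U$, so it meets that triple at a second pair. By (T1), $X$ is $\{a,a+b,-b-2a\}$ or $\{a,a-b,b-2a\}$. Either one prolongs the string $b-a,b,b+a$, which contradicts (N2). So only $T$ and $U$ contain $a$. In the same way $n_b=2$, and only $T$ and $-U$ contain $b$. By (T3), $\Delta=\pm\{a,b,a+b,a-b\}$. If $a$ and $b$ were proportional, then twice the shorter one would be a root by (R3), against (N1). So we are in case (Q2). The argument applies equally to $\varphi^{-1}$, so $\Delta'$ is also of type (Q2).

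Now suppose that $\sigma(T,a)$ depends only on $a$. If it is $-1$ and $n_a=4$, then $\{a,a,-2a\}$ is the only triple containing $a$, and likewise for $a'$. By (T3), both sides are of type (Q1). If it is $-1$ and $n_a=2$, we replace $a'$ by $-a'$. We may therefore assume from now on that all signs are $1$.

\medskip\noindent\emph{Step 3: thin roots.}
Consider three distinct triples, any two of which contain a common thin root. By (T2), this property is preserved by $\varphi$ and $\varphi^{-1}$. Call them a \emph{star} if all three contain the same thin root, and a \emph{triangle} otherwise. This is the dichotomy in Whitney's theorem on line graphs.

Suppose that $\varphi$ and $\varphi^{-1}$ take stars to stars. Distinct triples have at most one thin root in common. So there is a bijection $p\mapsto p'$ between the thin roots lying in at least two triples, such that $p\in T$ if and only if $p'\in T'$. Every other thin root lies in exactly one triple, by (T3) and since $L\neq0$. The triples $T$ and $T'$ contain equally many of these. Hence the bijection extends to all roots, commuting with $-1$ and taking each $T$ to $T'$.

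Together with Step 2, this defines an isometry $\ZZ^\delta\to\ZZ^{\delta'}$ which agrees with $\varphi$ on the vectors of norm $2$ and on the $[T]$. These span $L\ot\QQ$ by (R3) and induction on the height. So $\varphi$ extends, contrary to assumption.

\medskip\noindent\emph{Step 4: a triangle sent to a star.}
After possibly exchanging the two sides, there are distinct thin roots $p,q,r$ and distinct triples $T_{pq}=\{p,q,-p-q\}$, $T_{pr}$, $T_{qr}$ whose images contain a common thin root $c$. By (R2), (N1) and (N2), the following holds on both sides:
\begin{equation}\label{thin}
\text{if $a$ is thin and $b\neq-a$ is a root, then}\quad a+b\text{ is a root}\iff(a,b)<0 .
\end{equation}
So $p,q,r$ have pairwise negative products. Their sum is not zero, since $T_{pq}\neq T_{qr}$. Hence $w=-p-q-r$ is a root, and $X_p=\{p,q+r,w\}$ is a triple. It does not contain $q$, because $w=q$ would make $2q=-p-r$ a root. Likewise it does not contain $r$.

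We claim that $T_{pq}$, $T_{pr}$ and $X_p$ are the only triples containing $p$. Let $X\neq T_{pq},T_{pr}$ contain $p$. Then $X$ contains neither $q$ nor $r$, and it does not contain $-q-r$, by \eqref{thin} and since $w\neq0$. By (T2), it follows that $c\notin X'$. Again by (T2), we can write
\[
T'_{pq}=\{c,a_1,b_1\},\qquad T'_{pr}=\{c,a_2,b_2\},\qquad X'=\{a_1,a_2,-a_1-a_2\}
\]
with $a_1,a_2$ thin. By \eqref{thin}, $(a_1,b_2)=-(a_1,c)-(a_1,a_2)>0$. So no triple contains $a_1$ and $b_2$, and similarly none contains $a_2$ and $b_1$. The image of a second such triple would therefore be $\{b_1,b_2,-b_1-b_2\}$. It must share a root with $X'$, which forces $a_1+a_2=b_1+b_2$. Then $-a_1-a_2=c$, a contradiction. This proves the claim.

The claim holds for $q$ and $r$ as well, so (T3) gives
\[
\Delta=\pm\{p,\,q,\,r,\,w,\,p+q,\,p+r,\,q+r\}.
\]
By \eqref{thin}, the four vectors $p,q,r,w$ have pairwise negative products. Hence $p,q,r$ are linearly independent.

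It remains to see that $w$ is thin. Take $X=X_p$ above. We have $([X_p],[T_{qr}])=-1/n_{q+r}\neq0$, so $X_p'$ meets $T'_{qr}$. By (T1), $T'_{qr}$ meets $T'_{pq}$ and $T'_{pr}$ only at $\pm c$. So it meets $X'_p$ at $\pm(a_1+a_2)$. If $w$ were thick, we would have $w'=-a_1-a_2$ and thus $T_{qr}(w)\neq0$, which is false. So $\Delta$ is of type (Q3). Moreover, $\varphi^{-1}$ takes the triangle $T'_{pq},T'_{pr},X'_p$ to a star, so $\Delta'$ is of type (Q3) too.

In all three cases, the invariants greater than $1$ agree on the two sides by Step 2. Hence so do $k_1,\ldots,k_t$.
\end{proof}

\begin{remark}
The exceptions are needed. In case (Q1), let $\chi_1,\ldots,\chi_4$ lie over $a$. Send $\chi_i$ to $\chi_i-\frac12(\chi_1+\cdots+\chi_4)$ for $i\leq4$, and to $-\chi_i$ for $i>4$. This gives an isometry of $L$ which does not extend.
\end{remark}

\subsection{The exceptional contractions}
We first extract a numerical consequence of the generality of $v$. It is in the spirit of the determination of general hyperplane sections in \cite{KM}.

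\begin{lemma}\label{slope}
Let $\ell=2,3,4,6$ according as $\Phi$ is of type $D_n,E_6,E_7,E_8$. Then every homogeneous invariant $\varepsilon\in\CC[\fh]^W$ vanishes to order at least $\deg(\varepsilon)/\ell$ along $\gamma$, and $\ord\alpha\geq1/\ell$ for all $\alpha\in\Phi$.
\end{lemma}

\begin{proof}
Let $g_0$ be $x^2y+y^{n-1}$, $x^3+y^4$, $x^3+xy^3$ or $x^3+y^5$. Give $y$ the weight $\ell$, and $x$ the weight $n-2$, $4$, $6$ or $10$. Then $g_0$ has weight $h$, the Coxeter number. Its Milnor algebra has a basis of monomials $\mathbf m_j$ of degree at most one in $x$. The versal family is $z^2+g_0+\sum\varepsilon_j\mathbf m_j$, where the $\varepsilon_j$ are generators of $\CC[\fh]^W$ of degrees $h-\mathrm{wt}(\mathbf m_j)$. Pulling back along $\gamma$, we may take
\[
g=z^2+g_0+xA_1(y,v)+A_0(y,v),\qquad v\mid A_0,A_1 .
\]
For general $c\in\CC$, the section $v=cy$ is again of type $\Phi$, since it is a deformation of $R/(v)$ whose Milnor number cannot be smaller.

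In type $E$, the cubic part of this section must be $x^3$. This gives $\ord A_1\geq3$ and $\ord A_0\geq4$, where $\ord$ is the order in $(y,v)$. If the section is not $E_6$, then $\ord A_0\geq5$. If it is not $E_7$ either, then $\ord A_1\geq4$.

In type $D_n$, the series $A_1$ depends only on $v$ and has order at least $2$. Completing the square in $x$ shows that $A_0(y,cy)-A_1(cy)^2/4y$ has order at least $n-1$. Its coefficient of $y^j$ is a polynomial in $c$. The first term contributes to it in degrees at most $j$, and the second in degree $j+1$. So $\ord A_0\geq n-1$ and $\ord A_1\geq n/2$.

In each case, all terms of $xA_1+A_0$ have weight at least $h$ when $v$ has weight $\ell$. This proves the first assertion. The second follows because $\alpha$ is a zero of the monic polynomial $\prod_{\beta\in\Phi}(X-\beta)$, whose coefficients are homogeneous invariants.
\end{proof}

\begin{prop}\label{cusp}
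For an exceptional contraction,
\[
R\cong\CC[[x,y,z,v]]/(z^2+xyv+x^{\nu_1}+y^{\nu_2}+v^{\nu_3}),
\]
where $\nu_i=2k_i+2$ for $i\leq t$ and $\nu_i=3$ for $i>t$.
\end{prop}

\begin{proof}
Pull back the parity of Definition \ref{def:exc} to the root lattice. The even roots form a proper subsystem $\Phi_0\supset\Phi_J$. It has full rank, because the even restricted roots span $\QQ^t$. By the classification of inner involutions, $\Phi$ is not of type $A$, and the possibilities are as follows, with $2\leq k\leq n-2$.
\[
\begin{array}{c|cccccc}
\Phi&D_n&E_6&E_7&E_7&E_8&E_8\\ \hline
\Phi_0&D_kD_{n-k}&A_5A_1&A_7&D_6A_1&D_8&E_7A_1\\
\text{odd positive roots}&2k(n-k)&20&35&32&64&56
\end{array}
\]
By \eqref{GV}, the orders of the odd positive roots add up to $4$. By Lemma \ref{slope}, there are at most $4\ell$ of them. So $\Phi$ is of type $D_4$, every odd root has order exactly $1/2$, and $\Phi_0$ consists of four orthogonal pairs $\pm\lambda_1,\ldots,\pm\lambda_4$. Number them so that $\lambda_i\in\Phi_J$ exactly for $i>t$. Then $\ord\lambda_i=k_i$ for $i\leq t$. For $i>t$, equation \eqref{A1} and the smoothness of $Y$ give $\ord\lambda_i=1/2$.

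We have $g=z^2+G$ with
\[
G=x^2y+y^3+\varepsilon_2(v)y^2+\varepsilon_4(v)y+\varepsilon_4'(v)x+\varepsilon_6(v),
\]
where the indices are the degrees of the invariants. By Lemma \ref{slope}, $G$ has order $3$. Blow up the origin of the surface $G=0$. The exceptional plane cubic meets the line $v=0$ in three distinct points, so it is smooth there. In the remaining chart, $G(vx,vy,v)/v^3$ is the pullback of the versal family along the arc $v^{-1/2}\wt\gamma$. The roots which vanish at the centre of this arc are $\pm\lambda_1,\ldots,\pm\lambda_t$. So the cubic has $t$ nodes and no other singularities. By \eqref{A1}, the blown-up surface has the equation $x_1x_2=v^{2k_i-1}$ at the $i$th node.

A cubic with one, two or three nodes is linearly equivalent to $xyv+y^3+v^3$, $xyv+v^3$ or $xyv$. By Arnold's classification \cite[\S16]{AGV}, an isolated singularity with such a $3$-jet is right equivalent to $c\,xyv+x^{\nu_1}+y^{\nu_2}+v^{\nu_3}$. Here $c\neq0$, $\nu_i>3$ for $i\leq t$, and $\nu_i=3$ for $i>t$. The blow-up of this surface has the equation $x_1x_2=x_3^{\nu_i-3}$ at the $i$th node. Hence $\nu_i=2k_i+2$ after renumbering. Since $\sum1/\nu_i<1$, we can achieve $c=1$ by rescaling the variables and the equation.
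\end{proof}

\section{Periodic $A_\infty$-algebras and Hochschild cohomology}\label{sec:HH}

\subsection{The Euler class}
Let $O$ be $\CC$ or $V$, and let $B$ be an $O$-algebra which is free of finite rank. A \emph{periodic $A_\infty$-algebra} $E$ with $H^0E=B$ is a strictly unital minimal $A_\infty$-structure on $B[u^{\pm1}]$ whose operations $m_n$ are $O[u^{\pm1}]$-multilinear. For degree reasons, $m_n=0$ for odd $n$.

We write $\HH^*(E)$ for the Hochschild cohomology over $O[u^{\pm1}]$. The cochains of degree $i$ form the product of the $\Hom_O(B^{\ot n},B)$ over all $n\equiv i\pmod 2$. Taking the component of arity zero is a ring homomorphism
\[
\rho:\HH^0(E)\to Z(B).
\]
Let $\partial$ be the $O$-linear map which multiplies a homogeneous element by its degree. Its Hochschild differential over $O$ is $\pm\sum_n(n-2)m_n$. Hence
\[
\kappa=u^{-1}\sum_n(n-2)m_n
\]
is a cocycle. It is $O[u^{\pm1}]$-multilinear, and we call $\kappa\in\HH^0(E)$ the \emph{Euler class}. Notice that $\rho(\kappa)=0$. The degree operator is used in a similar way in \cite{JKM}.

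\begin{lemma}\label{euler}
Let $E$ be a periodic $A_\infty$-algebra over $\CC$ with $\HH^{1}(E)=0$. Then the zeroth Hochschild cohomology of $E$ over $\CC$ is isomorphic to $\HH^0(E)/(\kappa)$ as an algebra.
\end{lemma}

\begin{proof}
Let $C\subset C'$ be the Hochschild complexes over $\CC[u^{\pm1}]$ and over $\CC$. The inclusion respects cup products. With suitable signs, $(a,b)\mapsto a+\partial\cup b$ is a chain map to $C'$ from the cone of $u\kappa\,\cup\,?:\Sigma^{-2}C\to C$. Filter both sides by arity, placing $b$ one step above its arity. These filtrations are complete and exhaustive. Since $\kappa$ starts in arity $4$, the map on the second pages is
\[
\HH^*(B)[u^{\pm1}]\oplus\partial\cup\HH^*(B)[u^{\pm1}]\longrightarrow\HH^{*,*}(B[u^{\pm1}]/\CC).
\]
It is bijective by the K\"unneth formula, because $\partial=2u\,d/du$ generates the derivations of $\CC[u^{\pm1}]$. So our chain map is a quasi-isomorphism. The long exact sequence of the cone gives the result, as $\HH^{-1}(E)\cong\HH^1(E)=0$.
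\end{proof}

\begin{prop}\label{geomE}
For each contraction algebra $\La$, there is a periodic $A_\infty$-algebra $E$ over $V$ such that
\begin{enumerate}
\item[(a)] $B=H^0E$ is a split deformation of $\La$, and $E/sE$ is a minimal model of $\bLa$;
\item[(b)] $\HH^1(E)=0$, and $\HH^0(E)$ is free of finite rank over $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be a $2$-periodic complex of torsion free, $s$-adically complete $V$-modules such that $X/sX$ has no odd cohomology. Then $X$ is $(X/sX)[[s]]$ with a perturbed differential. By the perturbation lemma, it has a $2$-periodic contraction onto $H^*(X/sX)[[s]]$ with zero differential.

Apply this to the dg endomorphism algebra of the matrix factorization in Theorem \ref{ssdef}(a). Its reduction is quasi-isomorphic to $\bLa$ by \cite{BRTV}. Homotopy transfer over $V[u^{\pm1}]$ gives $E$ satisfying (a). By Dyckerhoff's theorem \cite{Dyc} and Morita invariance, $\HH^*(E/sE)$ is the Milnor algebra of $g$ in each even degree and vanishes in odd degrees. So (b) follows by applying the first paragraph to the Hochschild complex of $E$.
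\end{proof}

\subsection{Transport along a stable equivalence}
From now on, $M$ induces a stable equivalence of Morita type between contraction algebras $\La,\La'\neq\CC$, and $E$ is as in Proposition \ref{geomE}.

\begin{prop}\label{transport}
There are a periodic $A_\infty$-algebra $E'$ over $V$ and an $E$-$E'$-bimodule $\bM$ over $V[u^{\pm1}]$ without odd cohomology such that
\begin{enumerate}
\item[(a)] $B'=H^0E'$ and $M_V=H^0\bM$ are $V$-free liftings of $\La'$ and $M$;
\item[(b)] $E'/sE'$ is quasi-isomorphic to $\bLa'$ over $\CC$;
\item[(c)] the Euler classes $\kappa$ and $\kappa'$ induce the same endomorphism of $\bM$ in the derived category of bimodules.
\end{enumerate}
\end{prop}

\begin{proof}
Following \cite{Kel}, let $\cU$ be the category with two objects whose morphism spaces form the matrix $\left(\begin{smallmatrix}\La&M\\0&\La'\end{smallmatrix}\right)$. Restriction of normalized Hochschild cochains is a surjective morphism of dg Lie algebras
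\[
C^*(\cU)\to C^*(\La)\times C^*(\La').
\]
Its kernel has cohomology $\Ext^{*-1}_{\La^{op}\ot\La'}(M,M)$, and the connecting map is the difference of the two actions on $M$. Let $\fk$ be the kernel of $C^*(\cU)\to C^*(\La)$. By Lemma \ref{stable}(b), the map $\HH^n(\La')\to\Ext^n(M,M)$ is bijective for $n\geq1$. Hence $H^n(\fk)=0$ for $n\geq2$, where $n$ is the arity.

Identify $B$ with $\La\ot V$ as a $V$-module, preserving the unit. The $A_\infty$-structure of $E$ becomes a series
\[
m=\sum_{i,j\geq0}s^iu^{-j}m_{ij},\qquad m_{ij}\in\Hom(\La^{\ot(2j+2)},\La),\qquad[m,m]=0 .
\]
Here $m_{00}$ is the multiplication of $\La$, and the other terms are normalized.

We lift $m$ to a series $\wt m$ of cochains of $\cU$ with $[\wt m,\wt m]=0$, by induction on $i+j$. Start with the composition of $\cU$. At the step $(i,j)$, choose any lift of $m_{ij}$. The coefficient of $s^iu^{-j}$ in $[\wt m,\wt m]$ lies in $\fk$, has arity $2j+3$, and is a cocycle by the Jacobi identity. So it can be removed by adding an element of $\fk$ to the lift.

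The result is an $A_\infty$-category $\wt\cU$ over $V[u^{\pm1}]$ with two objects. It consists of $E$, a periodic $A_\infty$-algebra $E'$ and a bimodule $\bM$, and (a) holds by construction.

The cochain $\wt m_{01}$ is a cocycle of $\cU$. Its restrictions represent the classes $\xi$ of $E/sE$ and $\xi'$ of $E'/sE'$. So these have the same image in $\Ext^4(M,M)$. As $\xi$ is invertible, so is $\xi'$ by Lemma \ref{stable}(b), and (b) follows from Theorem \ref{JKMthm}.

Finally, $\kappa$ and $\kappa'$ are the restrictions of the Euler class of $\wt\cU$. So the pair $(\kappa,\kappa')$ is killed by the connecting map for $\wt\cU$, which is again the difference of the two actions. This proves (c).
\end{proof}

By Lemma \ref{stable}(c), $B'_K$ is semisimple. After a finite extension of $V$, which preserves all the above properties, $B'$ is a split deformation of $\La'$. By Theorem \ref{ssdef}(b), both $B$ and $B'$ are symmetric.

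\subsection{Hochschild cohomology as a fibre product}
We work in the derived categories of bimodules over $S=V[u^{\pm1}]$, replacing $E$, $E'$ and $\bM$ by dg models which are cofibrant over $S$. Call a bimodule \emph{projective} if it is a summand of a finite sum of copies of the free bimodule of rank one. The ring $H=\HH^0(E)$ is the endomorphism ring of the bimodule $E$, and $\rho:H\to Z(B)$ is given by the functor $H^0$. Let $\fp\subset H$ be the ideal of endomorphisms which factor through a projective bimodule. Define $H'$, $\rho'$ and $\fp'$ in the same way.

\begin{prop}\label{fibre}\
\begin{enumerate}
\item[(a)] $\HH^1(E')=0$, and $H'$ is free of finite rank over $V$.
\item[(b)] There is an isomorphism of $V$-algebras $H/\fp\iso H'/\fp'$. It matches $h$ with $h'$ exactly when the difference of their actions on $\bM$ factors through a projective bimodule. In particular, it takes $\kappa$ to $\kappa'$.
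\item[(c)] The map $\rho$ restricts to a bijection $\fp\to Z^{\pr}(B)$. Consequently
\[
H\iso Z(B)\times_{Z(B)/Z^{\pr}(B)}H/\fp .
\]
The same holds for $H'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be one of $E^{op}\ot_SE$, $E^{op}\ot_SE'$ and $E'^{op}\ot_SE'$. Then $H^*A=(H^0A)[u^{\pm1}]$, and $H^0A$ is a symmetric order. Call a dg $A$-module $X$ \emph{even} if $H^1X=0$ and $H^0X$ is free of finite rank over $V$. An even module $X$ is projective as soon as $H^0X$ is projective over $H^0A$. In particular, $\RHom_S(A,S)\cong A$. So for $X$ even and $Q$ projective, the maps
\begin{equation}\label{projinj}
\Hom(Q,X)\to\Hom(H^0Q,H^0X),\qquad\Hom(X,Q)\to\Hom(H^0X,H^0Q)
\end{equation}
are bijective, and there are no morphisms of odd degree between $X$ and $Q$. Indeed, it suffices to take $Q=A$ in the first case and $Q=\RHom_S(A,S)$ in the second.

Consider the functor $F=\,?\ot^{\mathbf L}_E\bM$ from $E$-$E$-bimodules to $E$-$E'$-bimodules, and its right adjoint $G=\RHom_{E'}(\bM,?)$. By Lemma \ref{stable}(c), they act on cohomology as the underived functors given by $M_V$, and they preserve projective bimodules. By the same lemma, the cone $Q$ of the unit $E\to GF(E)$ is projective. The connecting morphism has odd degree, so $GF(E)\cong E\oplus Q$. By adjunction,
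\[
\Hom^*(\bM,\bM)\cong\HH^*(E)\oplus\Hom^*(E,Q).
\]
Therefore $\Hom^*(\bM,\bM)$ vanishes in odd degrees and is free of finite rank in even degrees. The same argument on the other side shows that $\HH^*(E')$ is a summand of it, which proves (a).

As $F$ and $G$ preserve projectives, the adjunction descends to the quotients by the morphisms which factor through projectives. So $F$ identifies $H/\fp$ with the corresponding quotient of $\End(\bM)$. The same holds for $H'/\fp'$. With Proposition \ref{transport}(c), this proves (b).

By \eqref{projinj}, $\rho$ maps $\fp$ onto $Z^{\pr}(B)$. Let $h=\beta\alpha$, where $\alpha:E\to Q$ and $\beta:Q\to E$ with $Q$ any projective, and suppose that $\rho(h)=0$. Since $B_K$ is a projective bimodule, some power $s^r$ lies in $Z^{\pr}(B)$. So there are $\alpha_1:E\to Q_1$ and $\beta_1:Q_1\to E$, with $Q_1$ projective, such that $\rho(\beta_1\alpha_1)=s^r$. By \eqref{projinj}, we have $\alpha\beta_1\alpha_1=s^r\alpha$ and $h\beta_1=0$. Thus $s^rh=h\beta_1\alpha_1=0$. As $H$ is torsion free, $h=0$. This proves the bijectivity in (c), and the fibre product formula follows from it. By (a), the argument applies to $H'$ as well.
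\end{proof}

\section{Stable equivalences and singularities}\label{sec:sing}

\subsection{Comparison of centres}
We keep the notation of Section \ref{sec:HH}. This subsection adapts arguments of Brou\'e \cite{Br90,Br94} from blocks of finite groups to our orders.

By Theorem \ref{ssdef}(b), we can identify the Grothendieck group of $B_K$ with $\ZZ^\delta$ so that the $\chi_i$ are the simple modules and $d$ is the dimension vector. We also write $\chi_i$ for the character of $\chi_i$. The class of $e_kB_K$ is $\pi_k=\sum_i\chi_i(e_k)\chi_i$. Thus $L$ is the orthogonal complement of $\pi_1,\ldots,\pi_t$. The same holds for $B'$. Let $\mu=(\mu_{ji}):\ZZ^\delta\to\ZZ^{\delta'}$ be the map induced by $?\ot_BM_V$.

\begin{lemma}\label{isometry}
The map $\mu$ restricts to an isometry $\varphi:L\iso L'$.
\end{lemma}

\begin{proof}
The transpose $\mu^T$ is induced by the adjoint functor $\Hom_{B'}(M_V,?)$. Both functors preserve projective modules by Lemma \ref{stable}(c). So $\mu L\subset L'$ and $\mu^TL'\subset L$. By the same lemma, $\mu^T\mu-1$ is induced by a projective bimodule. The bimodule $Be_k\ot e_lB$ induces $x\mapsto(x,\pi_k)\pi_l$, which kills $L$. Hence $\mu^T\mu=1$ on $L$. Symmetrically, $\mu\mu^T=1$ on $L'$.
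\end{proof}

\begin{prop}\label{centre}
Suppose that $\varphi$ extends to an isometry $\psi:\ZZ^\delta\to\ZZ^{\delta'}$. Then there is an isomorphism of $V$-algebras $\theta:Z(B)\iso Z(B')$, taking $Z^{\pr}(B)$ onto $Z^{\pr}(B')$, with the following property. If the difference of the actions of $z\in Z(B)$ and $z'\in Z(B')$ on $M_V$ factors through a projective bimodule, then $\theta(z)-z'\in Z^{\pr}(B')$.
\end{prop}

\begin{proof}
Number the simple modules so that $\psi(\chi_i)=\epsilon_i\chi'_i$ with $\epsilon_i=\pm1$. This identifies the centres of $B_K$ and $B'_K$ with $K^\delta$. We will show that the subrings $Z=Z(B)$ and $Z'=Z(B')$ coincide, and take for $\theta$ the identity.

Let $\tau=\sum c_i\chi_i$ and $\tau'=\sum c'_j\chi'_j$ be symmetrizing forms of $B$ and $B'$, where $c_i,c'_j\in K^\times$. By Higman's criterion, $Z^{\pr}(B')$ is the image of the map $\mathrm h':b\mapsto\sum_r b_rb\,b_r^\vee$, where $(b_r)$ and $(b_r^\vee)$ are dual bases of $B'$. Computing with matrix units gives $\mathrm h'(b)_j=\chi'_j(b)/c'_j$.

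Let $X$ be a $B$-$B'$-bimodule which is projective over $B$, and let $\phi$ be an endomorphism of $X$. For $b\in B'$, apply $\tau$ to the Hattori--Stallings trace of the $B$-linear map $x\mapsto\phi(x)b$. This is a $V$-valued trace form in $b$. So it equals $\tau'(\Tr(\phi)\,b)$ for a unique $\Tr(\phi)\in Z'$. Explicitly,
\[
\Tr(\phi)_j=\frac1{c'_j}\sum_ic_i\,\tr(\phi_{ij}),
\]
where $\phi_{ij}$ is the action of $\phi$ on the multiplicity space of the simple bimodule $\chi_i^*\ot\chi'_j$ in $X_K$. In particular, $\Tr$ is $Z'$-linear and $\Tr(\alpha\beta)=\Tr(\beta\alpha)$. The endomorphism of $B\ot_VB'$ which sends $1\ot1$ to $b\ot b'$ has trace $\tau(b)\mathrm h'(b')$. Hence
\begin{equation}\label{trproj}
\Tr(\phi)\in Z^{\pr}(B')\quad\text{whenever $\phi$ factors through a projective bimodule.}
\end{equation}

The map $\mu-\psi$ kills $L$ and sends $L^\perp$ into $L'^\perp$. So there are $q_{kl}\in\QQ$ with
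\[
\mu_{ji}=\epsilon_i\delta_{ij}+\sum_{k,l}q_{kl}\,\chi_i(e_k)\,\chi'_j(e'_l).
\]
Put $\omega=(\epsilon_ic_i/c'_i)_i\in K^\delta$. For $z\in Z$ acting on $M_V$, we obtain
\begin{equation}\label{trz}
\Tr(z)=\omega z+\sum_{k,l}q_{kl}\,\tau(ze_k)\,\mathrm h'(e'_l)\ \in\ \omega z+Z^{\pr}(B').
\end{equation}
Thus $\omega Z\subset Z'$. Exchanging left and right gives $\omega^{-1}Z'\subset Z$, so $\omega Z=Z'$. Then $Z'$ is a $Z$-module containing $1$, whence $Z\subset Z'$. By symmetry, $Z=Z'$, and $\omega$ is a unit of this ring.

Now let $z$ and $z'$ be as in the statement. By \eqref{trproj} and \eqref{trz}, we have
\[
\omega z\equiv\Tr(z)\equiv\Tr(z')=z'\,\Tr(1)\equiv\omega z'\pmod{Z^{\pr}(B')} .
\]
So $z-z'\in Z^{\pr}(B')$. Taking $z'=0$ shows that $Z^{\pr}(B)\subset Z^{\pr}(B')$, and equality holds by symmetry.
\end{proof}

\subsection{Classification of flops up to stable equivalence}

\begin{theorem}\label{main}
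Let $\La$ and $\La'$ be the contraction algebras of flopping contractions with bases $R$ and $R'$. If $\La$ and $\La'$ are stably equivalent of Morita type, then $R\cong R'$.
\end{theorem}

\begin{proof}
If one of the algebras is $\CC$, then both stable categories vanish. So both algebras are $\CC$, and both singularities are ordinary double points. Otherwise, take $E$, $E'$ and $\bM$ as in Section \ref{sec:HH}, and let $\varphi:L\to L'$ be the isometry of Lemma \ref{isometry}. If $\varphi$ does not extend, then $R\cong R'$ by Theorem \ref{rigid} and Proposition \ref{cusp}.

Suppose that $\varphi$ extends. We have the isomorphism $\theta:Z(B)\to Z(B')$ of Proposition \ref{centre} and the isomorphism $H/\fp\to H'/\fp'$ of Proposition \ref{fibre}(b). If the latter matches $h$ with $h'$, then the difference of the actions of $\rho(h)$ and $\rho'(h')$ on $M_V$ factors through a projective bimodule. By Proposition \ref{centre}, the two isomorphisms therefore induce the same map $Z(B)/Z^{\pr}(B)\to Z(B')/Z^{\pr}(B')$. By Proposition \ref{fibre}(c), they glue to an isomorphism of $V$-algebras $H\iso H'$. It takes $\kappa$ to $\kappa'$, because these classes correspond modulo $\fp$ and $\fp'$, and $\rho(\kappa)=0=\rho'(\kappa')$. Hence
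\[
H/(s,\kappa)\cong H'/(s,\kappa').
\]

The module $\HH^*(E)$ is torsion free and concentrated in even degrees. The long exact sequence for multiplication by $s$ thus gives $\HH^*(E/sE)=\HH^*(E)/(s)$. By Lemma \ref{euler}, $H/(s,\kappa)$ is the zeroth Hochschild cohomology of $E/sE\simeq\bLa$ over $\CC$. By Propositions \ref{fibre}(a) and \ref{transport}(b), the same reasoning identifies $H'/(s,\kappa')$ with that of $\bLa'$. Theorem \ref{HKthm} now gives $R\cong R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The implication $(1)\Rightarrow(2)$ is due to Wemyss and Dugas \cite{Wem,Dug}, see also \cite[Theorem 1.4]{Aug}. The implication $(2)\Rightarrow(3)$ is Rickard's theorem \cite{Ric}, and $(3)\Rightarrow(1)$ is Theorem \ref{main}. Derived equivalent algebras have the same number of simple modules, and derived equivalent local algebras are isomorphic. This gives the last two assertions.
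\end{proof}

\section{Appendix: Semisimple deformations of contraction algebras}

We prove Theorem \ref{ssdef}. Part (a) is the construction of Hua--Toda \cite{HT} and Kawamata \cite{Kaw}. Part (b) is due to Karmazyn--Pan \cite{KP} for $t=1$ and to Bi \cite{Bi} in general. We follow their use of the orbit method of Jelisiejew--Smoktunowicz \cite{JS}, but compute the centre differently.

\subsection{Existence}
Replace $\gamma$ by $\gamma+sc$, where $c$ is a general vector of the affine space $\fh/W_J$. Pulling back the simultaneous partial resolution gives a deformation $Y_V\to\Spec R_V$ of $f$, where $R_V$ is a hypersurface in $V[[x,y,z,v]]$. By \cite[Section 2]{BKL} and \cite[Sections 2.6 and 3.1]{NW}, its geometric generic fibre contracts disjoint $(-1,-1)$-curves to ordinary double points, with $n_a$ curves in each positive class $a\in\Delta$ and no others.

The tilting bundle lifts to $Y_V$. As its higher cohomology vanishes, we obtain a $V$-flat lifting $N_V$ of $N$, and hence a lifting of the matrix factorization. Since $N$ has no odd self-extensions, $B=\underline{\End}(N_V)$ is an order with reduction $\La$, by the first paragraph of the proof of Proposition \ref{geomE}.

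The algebra $B_K$ is the product of its completions at the double points. The bundle $\cN_k$ has no $H^1$, and its dual is globally generated. So on a curve of class $a$, it is the sum of a trivial bundle and $a_k$ copies of $\cO(-1)$. After extending $V$, the corresponding factor of $B_K$ is thus a matrix algebra whose simple module has dimension vector $a$. This proves (a), and also the assertion on dimension vectors for this particular $B$.

\subsection{The centre}
\begin{lemma}\label{dimZ}
The map $R\to Z(\La)$ is surjective, and $\dim Z(\La)=\delta$.
\end{lemma}

\begin{proof}
Put $A=\End_R(R\oplus N)$, and let $e_0$ be the projection onto $R$. Then $\La=A/Ae_0A$, so $\HH_0(\La)=\HH_0(A)/R[e_0]$. To compute this module of finite length, we may pass by Artin approximation to a model of finite type of $f$ and of the tilting bundle. Derived invariance of Hochschild homology and the Hochschild--Kostant--Rosenberg theorem give an $R$-linear isomorphism $\HH_0(A)\cong H^0(\cO_Y)\oplus H^1(\Omega^1_Y)$ which takes $[e_0]$ to $(1,0)$. Hence $\HH_0(\La)\cong H^1(\Omega_Y^1)$.\footnote{So $H^1(\Omega^1_Y)$ has dimension $\delta$, for example $n$ for a $(0,-2)$-curve of width $n$. This differs from the value $t$ given in \cite[Section 3.2]{HK}. We use nothing from that section.}

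Return to the complete ring. Let $C$ be the exceptional fibre, and let $U=Y\setminus C$ be the punctured spectrum of $R$. Since $\La$ is symmetric and $\omega_Y$ is trivial, formal duality gives isomorphisms of $R$-modules
\[
Z(\La)\cong D\HH_0(\La)\cong H^2_C(Y,T_Y).
\]
This is a quotient of $H^1(U,T_U)$, because $H^2(Y,T_Y)=0$. The sequence $0\to T_U\to\cO_U^4\to\cO_U\to0$ and the vanishing of $H^1(U,\cO_U)$ show that $H^1(U,T_U)$ is a quotient of $R$. So $Z(\La)$ is a cyclic $R$-module. By Nakayama's lemma, it is generated by $1$.

For the order $B$ constructed above, $Z(B)$ is a saturated submodule of rank $\delta$. It contains the image of $R_V$, so it maps onto $Z(\La)$. Hence $\dim Z(\La)=\delta$.
\end{proof}

\subsection{Uniqueness}
Let $l=\prod_k\CC e_k$. Consider the scheme of $l$-algebra structures on the $l$-bimodule $\La$ with the given unit map $l\to\La$. Its tangent space at a point $A$ is the space of normalized Hochschild $2$-cocycles relative to $l$. Counting cochains of degrees $0$ and $1$ shows that this space has dimension
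\[
c_0+\dim Z(A)-\dim\HH^1(A)+\dim\HH^2(A),
\]
where $c_0$ does not depend on $A$. For semisimple $A$, the orbit under changes of basis is therefore open, of dimension $c_0+\dim Z(A)$. Such orbits correspond to the lists of dimension vectors of the simple modules. Each split deformation of $\La$ gives one whose closure is an irreducible component through $\La$. For the deformation constructed above, this component has dimension $c_0+\delta$.

By Tate duality and the invertibility of $\xi$, we have $\HH^1(\La)\cong D\wh{\HH}{}^{-2}(\La)\cong D\HH^2(\La)$. So by Lemma \ref{dimZ}, the tangent space at $\La$ also has dimension $c_0+\delta$. Thus $\La$ is a smooth point and lies on only one component. Hence all split deformations have the same list of dimension vectors.

Finally, let $B$ be any split deformation. The $V$-module $\HH_0(B)$ has rank $\delta$, and its reduction $\HH_0(\La)\cong DZ(\La)$ has dimension $\delta$. So it is free. A symmetrizing form of $\La$ therefore lifts to a trace form on $B$, which is nondegenerate by Nakayama's lemma. This completes the proof of Theorem \ref{ssdef}. \qed

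\end{document}
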